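\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\lm}[1]{\mathbb{L}^2(#1)}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\ma}{\measuredangle}
\DeclareMathOperator{\TGeo}{TGeo}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\md}{md}
\setlist[enumerate,1]{label=(\roman*)}

\title{Rauch comparison and globalization\\ for upper timelike curvature bounds}
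\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp Rauch comparison theorem in Lorentzian pre-length spaces with timelike curvature bounded above by an arbitrary $K\in\R$, answering a question of Grant--Kunzinger--Ohanyan--Schinnerl--Steinbauer. The norm of a Jacobi field is replaced by the delay of light signals between nearby geodesics. Under a local order completeness assumption, which cannot be omitted, we deduce that timelike geodesics shorter than the model diameter $D_K$ have no ultimate conjugate points. As applications, we show that in the globally hyperbolic case such a geodesic is the only geodesic and the only longest curve in its timelike homotopy class, and we extend the Cartan--Hadamard theorem of Er\"os--Gieger to upper curvature bounds $K<0$.
\end{abstract}

\noindent\textit{Mathematics Subject Classification 2020:} 53B30 (primary); 53C22, 53C23 (secondary).

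\noindent\textit{Keywords:} Lorentzian length spaces, Rauch comparison, conjugate points.

\section{Introduction}

In the Lorentzian pre-length spaces of Kunzinger--S\"amann~\cite{KS}, sectional curvature bounds are expressed by comparing small timelike triangles with triangles in a model plane $\lm K$. This article concerns the consequences of a local upper bound for long geodesics, which in general leave every comparison neighborhood and need not maximize.

For smooth spacetimes, these consequences are described by the timelike Rauch theorem, cf.\ Beem--Ehrlich--Easley~\cite[Ch.\ 11]{BEE}. If the timelike curvature is bounded above by $K$ in the synthetic sign convention, and $J$ is a normal Jacobi field with $J(0)=0$ along a unit speed timelike geodesic, then $|J|/\sn$ is non-decreasing on $(0,D_K)$.\footnote{Here $\sn''=K\sn$, $\sn(0)=0$, $\sn'(0)=1$. Moreover, $D_K=\pi/\sqrt{-K}$ if $K<0$, and $D_K=\infty$ otherwise.} It follows that near a geodesic shorter than $D_K$, the geodesic boundary value problem is uniquely solvable.

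Building on the metric theory of Shankar--Sormani~\cite{SS}, Grant--Kunzinger--Ohanyan--Schinnerl--Steinbauer~\cite{GKOSS} introduced synthetic timelike conjugate points. The endpoints of a geodesic are \emph{symmetrically} conjugate if uniqueness fails near it, \emph{unreachable} conjugate if existence fails, and \emph{ultimate} conjugate if either does. Their weak Rauch theorem~\cite[Thm.\ 4.1]{GKOSS} excludes symmetric conjugate points before $D_K$, and they ask for a quantitative version~\cite[Sec.\ 5]{GKOSS}. They exclude ultimate conjugate points for globally hyperbolic spaces and $K=0$~\cite[Thm.\ 4.2]{GKOSS}. That result rests on the Cartan--Hadamard theory of Er\"os--Gieger~\cite{EG}, which treats globally hyperbolic spaces with locally concave time separation. Local concavity follows from an upper bound $K\geq0$, but it fails in anti-de Sitter space.

We obtain the quantitative comparison, the existence statement and the globalization theorem for every $K$. All spaces are assumed to be chronological, strongly causal and regular, with timelike curvature locally bounded above by $K$.

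Let $\alpha,\beta$ be unit speed geodesics with a common initial point, both close to a geodesic shorter than $D_K$. A light signal sent from $\alpha(s)$ reaches $\beta$ at proper time $A(s)=\inf\{t:\alpha(s)\ll\beta(t)\}$. Our Rauch theorem (Theorem~\ref{thm:rauch}) says that
\[
s\longmapsto\frac{T(A(s))}{T(s)}\quad\text{is non-decreasing, where}\quad T(s)=\frac{\sn(s/2)}{\sn'(s/2)}.
\]
The quotient is constant in $\lm K$, and in a smooth spacetime the linearized statement is the monotonicity of $|J|/\sn$.

Theorem~\ref{thm:existence} then shows that the endpoint map is a local homeomorphism on the space of geodesics shorter than $D_K$, so that these have no ultimate conjugate points. Its only additional hypothesis is that, locally, bounded increasing sequences converge. Neither global hyperbolicity nor local compactness is needed, so the result is new for $K=0$ as well. Example~\ref{ex:incomplete} shows that it is false without the additional hypothesis.

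The applications concern spaces with relatively compact diamonds. There, a geodesic shorter than $D_K$ is the only geodesic and the only longest curve in its timelike homotopy class (Theorem~\ref{thm:homotopy}). Consequently, upper curvature bounds globalize in future one-connected, globally hyperbolic Lorentzian length spaces (Theorem~\ref{thm:CH}). For $K\geq0$ this globalization is due to Er\"os--Gieger~\cite{EG}. The case $K<0$ corresponds to a positive upper bound in Riemannian geometry, where the analogous statement fails for Berger spheres.

Our proofs use two earlier constructions. The zigzag of small triangles between nearby geodesics is taken from~\cite{GKOSS}. The alternating solution of two overlapping boundary value problems goes back to Alexander--Bishop~\cite{AB}, who prove convergence by a contraction estimate. Since the time separation does not measure spacelike distances, we use the chronological order instead. Dividing geodesics in a fixed ratio of $T$, rather than of proper time, makes the iteration order preserving, and the condition that the length be less than $D_K$ provides a strict sub- and supersolution.

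The article is organized as follows. Section~\ref{sec:prelim} collects the local facts on geodesics and triangles. Section~\ref{sec:rauch} contains the Rauch theorem and the existence theorem, and Section~\ref{sec:appl} the global applications. We close with open questions in Section~\ref{sec:outlook}.

\section{Geodesics under an upper curvature bound}\label{sec:prelim}

\subsection{Preliminaries}

We follow the conventions of~\cite{KS,GKOSS}. In a Lorentzian pre-length space $(X,d,\ll,\leq,\tau)$, the time separation $\tau$ is lower semicontinuous and satisfies the reverse triangle inequality, and ${\ll}=\{\tau>0\}$ is open. We write $L$ for the $\tau$-length, that is, the infimum of $\sum_i\tau(c(t_i),c(t_{i+1}))$ over all partitions. A \emph{maximizer} is a causal curve whose length is the time separation of its endpoints.

The space is \emph{chronological} if $\ll$ is irreflexive, and \emph{regular} if maximizers between timelike related points are timelike. It is \emph{strongly causal} if the diamonds $I(x,y)$ form a subbase of the topology. In that case each point has a basis of open, causally convex neighborhoods.

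\begin{Definition}[Upper curvature bounds]\label{def:cba}
An open set $U$ is a \emph{comparison neighborhood} for $K$ if:
\begin{enumerate}
\item the set $U^2\cap\tau^{-1}([0,D_K))$ is open, and $\tau$ is continuous on it;
\item points $x\ll y$ in $U$ with $\tau(x,y)<D_K$ are joined by a maximizer in $U$;
\item for each triangle of maximizers in $U$ with vertices $x\ll y\ll z$ and $\tau(x,z)<D_K$, any points $p,q$ on its sides satisfy $\tau(p,q)\geq\bar\tau(\bar p,\bar q)$. Here $\bar p,\bar q$ are the corresponding points of the triangle in $\lm K$ with the same side lengths.
\end{enumerate}
The space has \emph{timelike curvature bounded above by $K$} if it is covered by comparison neighborhoods. The bound is \emph{global} if $X$ is one.
\end{Definition}

This is~\cite[Def.\ 3.1]{BKR}. The version in~\cite{GKOSS} also asks for null maximizers in (ii), which we do not need.

\medskip
\noindent\textbf{Standing assumption.} \emph{Throughout, $X$ is a chronological, strongly causal and regular Lorentzian pre-length space with timelike curvature bounded above by $K\in\R$.}
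\medskip

This assumption is invariant under time reversal. We call a set \emph{small} if it is a causally convex comparison neighborhood on which $\tau<D_K$. Since $\tau(x,x)=0$, every point has a basis of small neighborhoods.

Put $\cn=\sn'$ and $\md(t)=\int_0^t\sn$, so that $\md''=K\md+1$ and $T=\md/\sn$. On $(0,D_K)$, the functions $\md$ and $T$ are strictly increasing, and
\begin{equation}\label{eq:logT}
(\log T)'=1/\sn .
\end{equation}
Suppose that two sides of a timelike triangle in $\lm K$ have lengths $s,t$ and meet at the hyperbolic angle $\theta$. If the third side has length $c$ and all three are shorter than $D_K$, the law of cosines~\cite[Lem.\ 2.4]{BS} reads
\begin{equation}\label{eq:cos}
\md c=\md s\,\cn t+\md t\pm\cosh\theta\,\sn s\,\sn t .
\end{equation}
The sign is $+$ at the chronologically middle vertex and $-$ at the other two. We call $\pm\theta$ the \emph{signed angle}. For the sign $-$, the formula can be rewritten as
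\begin{equation}\label{eq:cosT}
\md c=\sn s\,\sn t\,\Bigl(\cosh\log\frac{T(t)}{T(s)}-\cosh\theta\Bigr).
\end{equation}
In polar coordinates the model metric is $\sn^2(t)\,(-(d\log T)^2+d\theta^2)$. Hence future-directed unit speed geodesics $\bar\alpha,\bar\beta$ leaving a point at angle $\theta$ satisfy
\begin{equation}\label{eq:model}
\bar\alpha(s)\ll\bar\beta(t)\iff T(t)>e^\theta\,T(s)\qquad(0<s,t<D_K).
\end{equation}

By a \emph{geodesic} we mean a locally maximizing timelike curve on a compact interval, future-directed unless stated otherwise. We denote by $\TGeo(X)$ the set of geodesics up to reparametrization. As $\tau$ is locally continuous, each geodesic has a continuous parametrization $\gamma\colon[0,L(\gamma)]\to X$ by proper time, which we use by default. We write $\gamma[u]=\gamma(uL(\gamma))$ for $u\in[0,1]$, and
\[
\ev(\gamma)=(\gamma[0],\gamma[1]),\qquad \G=\{\gamma\in\TGeo(X):L(\gamma)<D_K\}.
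\]
The Fr\'echet distance $d_F$ is the infimum of the uniform distance over all reparametrizations. As in~\cite{GKOSS}, we equip $\TGeo(X)$ with the metric $d_\Gamma(\gamma,\sigma)=d_F(\gamma,\sigma)+|L(\gamma)-L(\sigma)|$.

\begin{Definition}[Conjugate points, {\cite[Sec.\ 3]{GKOSS}}]
A \emph{timelike family about} $\gamma\in\TGeo(X)$ is a map $F$ from a product neighborhood of $\ev(\gamma)$ to $\TGeo(X)$ with $\ev\circ F=\mathrm{id}$ and $F(\ev(\gamma))=\gamma$. The endpoints of $\gamma$ are
\begin{enumerate}
\item \emph{symmetrically conjugate} if $\ev$ is not injective on any neighborhood of $\gamma$;
\item \emph{unreachable conjugate} if no timelike family about $\gamma$ is continuous at $\ev(\gamma)$;
\item \emph{ultimate conjugate} if (i) or (ii) holds.
\end{enumerate}
\end{Definition}

\subsection{Convergence of geodesics}

The first two parts of the next lemma are known, see~\cite[Thm.\ 4.7]{BNR} and the remarks following~\cite[Prop.\ 2.3]{EG}. We include the short proofs.

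\begin{Lemma}[Geodesics in small sets]\label{lem:small}
Let $U$ be small and let $x\ll z$ in $U$.
\begin{enumerate}
\item There is a unique maximizer $[x,z]$ from $x$ to $z$. It contains every $y\in I(x,z)$ with $\tau(x,y)+\tau(y,z)=\tau(x,z)$.
\item Every geodesic from $x$ to $z$ equals $[x,z]$.
\item If $x_n\to x$ and $z_n\to z$, then $[x_n,z_n]\to[x,z]$ uniformly in the constant speed parametrizations on $[0,1]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\sigma$ be a maximizer from $x$ to $z$, let $y$ be as stated and put $s=\tau(x,y)$. The comparison triangle for $x,y,z$ is degenerate, so $\sigma(s-\eta)\ll y\ll\sigma(s+\eta)$ for all small $\eta>0$. Thus $y$ lies in every causally convex neighborhood of $\sigma(s)$, and $y=\sigma(s)$. This also gives uniqueness.

(ii) Such a geodesic $\gamma$ stays in $U$ and consists of finitely many maximizers. Consider the triangle spanned by two consecutive ones, meeting at $\gamma(s)$. If its comparison triangle were non-degenerate, we would get $\tau(\gamma(s-\eta),\gamma(s+\eta))>2\eta$ for all small $\eta>0$, which is false. So the two pieces form a maximizer, and induction finishes the proof.

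(iii) Put $\sigma=[x,z]$ and $\sigma_n=[x_n,z_n]$. For $v\in(0,1)$, the comparison angle at $x_n$ of the triangle $x_n,\sigma[v],z_n$ tends to zero, by continuity of $\tau$. Given $0<v'<v<v''<1$, triangle comparison and~\eqref{eq:model} therefore yield $\sigma_n[v']\ll\sigma[v]\ll\sigma_n[v'']$ for large $n$.

It suffices to prove that $\sigma_n[u_n]\to\sigma[u]$ whenever $u_n\to u$. Let $V$ be an open, causally convex neighborhood of $\sigma[u]$. If $0<u<1$, choose $0<u_-<u<u_+<1$ with $\sigma[u_\pm]\in V$. For large $n$ we have $\sigma[u_-]\ll\sigma_n[u_n]\ll\sigma[u_+]$, so $\sigma_n[u_n]\in V$. If $u=0$, use $x_n$ in place of $\sigma[u_-]$, and if $u=1$, use $z_n$ in place of $\sigma[u_+]$.
\end{proof}

By (i), a continuous curve $\gamma$ which locally satisfies $\tau(\gamma(s),\gamma(t))=t-s$ for $s<t$ is a finite concatenation of maximizers. It thus has a Lipschitz reparametrization, as required of causal curves in~\cite{KS,GKOSS}, and defines an element of $\TGeo(X)$.

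\begin{Lemma}[Topology of $\TGeo(X)$]\label{lem:top}
On $\TGeo(X)$, convergence in $d_F$, convergence in $d_\Gamma$ and uniform convergence of the maps $u\mapsto\gamma[u]$ are equivalent.
\end{Lemma}

\begin{proof}
The last two notions imply the first. If $d_F(\gamma_n,\gamma)\to0$, choose parametrizations $c_n$ of $\gamma_n$ converging uniformly to $\gamma[\,\cdot\,]$. Divide $\gamma$ into finitely many pieces lying in small sets. For large $n$, the corresponding pieces of $c_n$ lie in the same sets and are maximizing. By continuity of $\tau$ on these sets, $L(c_n|_{[0,u]})\to uL(\gamma)$ for each $u$. These functions of $u$ are monotone and their limit is continuous, so the convergence is uniform. The other two kinds of convergence follow.
\end{proof}

The following compactness statement is needed only in Section~\ref{sec:appl}.

\begin{Lemma}[Limit geodesics]\label{lem:limit}
If the geodesics $\gamma_n$ lie in a compact set $C$ and $\inf_nL(\gamma_n)>0$, then a subsequence converges in $\TGeo(X)$.
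\end{Lemma}

\begin{proof}
Choose $\varepsilon>0$ such that each ball of radius $3\varepsilon$ centered in $C$ lies in a small set. Cover $C$ by $M$ causally convex open sets of diameter less than $\varepsilon$. Mark the initial point of $\gamma_n$ and then, as long as possible, the first later point at distance $\varepsilon$ from the last marked one. By causal convexity, none of the $M$ sets contains two marked points, so there are at most $M$ of them. Finally, mark the final point of $\gamma_n$.

Along a subsequence, the marked points are $z_0^n\ll\dots\ll z_N^n$ with $N$ fixed, and $z_i^n\to z_i$. If $N\geq2$ and $z_{N-1}=z_N$, discard $z_{N-1}^n$ and relabel. Then $d(z_i,z_{i+1})\leq\varepsilon$ for all $i$, and consecutive points $z_i$ are distinct if $N\geq2$. The lengths of the pieces converge to $\ell_i=\tau(z_i,z_{i+1})$, and $\sum\ell_i>0$. If $N=1$, we are done by Lemma~\ref{lem:small}(iii).

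Let $N\geq2$. Whenever $\ell_i+\ell_{i+1}>0$, that lemma shows that the arcs from $z_i^n$ to $z_{i+2}^n$ converge to $[z_i,z_{i+2}]$, which passes through $z_{i+1}$ at proper time $\ell_i$. As $z_{i+1}$ is not an endpoint of this maximizer, both $\ell_i$ and $\ell_{i+1}$ are positive. Hence all $\ell_i$ are positive. The overlapping maximizers $[z_i,z_{i+2}]$ form a geodesic, which is the required limit.
\end{proof}

\subsection{Angles and thin triangles}

Let $\mu,\nu$ be unit speed geodesics of either time orientation starting at $x$. Inside a small set, the signed comparison angle at $x$ of the triangle $x,\mu(s),\nu(t)$ is non-increasing in $(s,t)$, on the set where $\mu(s)$ and $\nu(t)$ are timelike related~\cite[Prop.\ 3.9]{BKR}. The unsigned comparison angle therefore has a limit $\ma(\mu,\nu)\in[0,\infty]$ as $s,t\to0$, called the \emph{angle}. It is finite if $\mu,\nu$ have the same time orientation. It vanishes if they are the two halves of a geodesic through $x$.

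The next inequality is due to Beran--S\"amann~\cite[Thms.\ 3.1 and 4.5]{BS}. We give a proof because we do not assume local causal closedness. A related computation appears in the proof of~\cite[Thm.\ 4.1]{GKOSS}.

\begin{Lemma}[Triangle inequality for angles]\label{lem:angles}
Let $\lambda,\mu,\nu$ be geodesics starting at $x$, where $\lambda$ and $\nu$ have the same time orientation. Then $\ma(\mu,\nu)\leq\ma(\mu,\lambda)+\ma(\lambda,\nu)$.
\end{Lemma}

\begin{proof}
Assume that $\lambda,\nu$ are future-directed. Put $\theta=\ma(\lambda,\nu)$ and $\varphi=\ma(\mu,\lambda)$, which we may take to be finite. Apply triangle comparison to triangles with sides on $\lambda,\nu$ whose comparison angles at $x$ approach $\theta$. For each $\rho>e^\theta$, this gives
\begin{equation}\label{eq:blowup}
\liminf_{\varepsilon\to0}\frac{\tau(\nu(\varepsilon),\lambda(\rho\varepsilon))}{\varepsilon}\geq\sqrt{1+\rho^2-2\rho\cosh\theta}>0 .
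\end{equation}

Suppose that $\mu$ is future-directed, and let $\rho_1>e^\varphi$ and $\rho_2>e^\theta$. Applying~\eqref{eq:blowup} to both pairs, we get $\mu(\varepsilon)\ll\lambda(\rho_1\varepsilon)\ll\nu(\rho_1\rho_2\varepsilon)$ for small $\varepsilon$. By~\eqref{eq:model}, $\ma(\mu,\nu)\leq\log(\rho_1\rho_2)$, and the claim follows.

Suppose that $\mu$ is past-directed. Fix a small $r>0$, and let $\omega$ be the comparison angle at $x$ of $\mu(r),x,\nu(r)$. Monotonicity and~\eqref{eq:cos} give
\begin{align*}
\tau(\mu(r),\nu(\varepsilon))&\geq r+\varepsilon\cosh\omega+o(\varepsilon),\\
\tau(\mu(r),\lambda(\rho\varepsilon))&\leq r+\rho\varepsilon\cosh\varphi+o(\varepsilon).
\end{align*}
By the reverse triangle inequality and~\eqref{eq:blowup},
\[
\cosh\omega\leq\rho\cosh\varphi-\sqrt{1+\rho^2-2\rho\cosh\theta}\qquad\text{for all }\rho\geq e^\theta .
\]
For $\rho=\cosh\theta+\sinh\theta\cosh\psi$ with $\psi\geq0$, the right-hand side equals
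\[
\cosh\theta\cosh\varphi+\sinh\theta\,(\cosh\varphi\cosh\psi-\sinh\psi).
\]
Its infimum over $\psi$ is $\cosh(\theta+\varphi)$. Now let $r\to0$.
\end{proof}

\begin{Definition}[Thin triangles]
A \emph{geodesic triangle} consists of points $x\ll y\ll z$ and geodesics from $x$ to $y$, from $y$ to $z$ and from $x$ to $z$, which need not maximize. Let $a,b,c$ be their lengths. The triangle is \emph{thin} if $a+b\leq c<D_K$ and each of its signed angles is at least the corresponding signed angle of the \emph{comparison triangle} in $\lm K$ with side lengths $a,b,c$.
\end{Definition}

Thus the angle of a thin triangle is at least the comparison angle at the middle vertex, and at most the comparison angle at the other two. Geodesic triangles in small sets are thin. We need the following form of Alexandrov's lemma, in which the sides may be non-maximizing. For maximizing sides, see the gluing lemma of Beran--Rott~\cite{BR}.

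\begin{Lemma}[Gluing thin triangles]\label{lem:glue}
Let $\Delta$ be a geodesic triangle with sides shorter than $D_K$. Let $x\ll z$ be any two of its vertices, $y$ the third one, and $w$ an interior point of the side from $x$ to $z$. Suppose that a geodesic between $w$ and $y$ divides $\Delta$ into thin triangles $\Delta_1$ and $\Delta_2$, with vertices $x,w,y$ and $w,z,y$, respectively. Then $\Delta$ is thin. Moreover, its signed comparison angles at $x$ and $z$ are at most those of $\Delta_1$ at $x$ and of $\Delta_2$ at $z$.
\end{Lemma}

\begin{proof}
By time reversal we may assume $w\ll y$. Denote the lengths of the geodesics $xw$, $wz$, $wy$, $xy$, $zy$ by $m,n,r,a,b$. Let $\varphi_i$ and $\omega_i$ be the comparison angles of $\Delta_i$ at $w$ and $y$. We label actual angles by the vertices to which the sides lead. Since $\ma_w(x,z)=0$, Lemma~\ref{lem:angles} gives
\begin{equation}\label{eq:phi}
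\varphi_1\leq\ma_w(x,y)\leq\ma_w(z,y)\leq\varphi_2 .
\end{equation}

\emph{Side lengths.} If $z\ll y$, then $a\geq m+r\geq m+n+b$. If $y\ll z$, take the comparison triangle $\bar w,\bar y,\bar z$ of $\Delta_2$ and prolong its side $\bar w\bar z$ into the past by $m$, reaching $\bar x$. By~\eqref{eq:cos} and~\eqref{eq:phi}, $a\leq\bar\tau(\bar x,\bar y)$, so $a+b\leq\bar\tau(\bar x,\bar z)=m+n$. In both cases $\Delta$ has a comparison triangle. Let $\omega$ be its angle at $y$.

\emph{The angles at $x$ and $z$.} Let $f$ solve $f''=Kf+1$ on $[0,m+n]$ with boundary values $\md a$ and $\md b$. Let $g$ have the same boundary values, satisfy $g(m)=\md r$, and solve the same equation on $[0,m]$ and on $[m,m+n]$. The right-hand side of~\eqref{eq:cos} solves this equation as a function of $t$. Therefore
\[
g'(m+)=-\sn r\cosh\varphi_2\leq-\sn r\cosh\varphi_1=g'(m-).
\]
The difference $h=g-f$ equals $h(m)\sn t/\sn m$ on the first interval and $h(m)\sn(m+n-t)/\sn n$ on the second. Hence
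\[
0\geq h'(m+)-h'(m-)=-h(m)\,\frac{\sn(m+n)}{\sn m\,\sn n},
\]
and $h\geq0$. In particular, $f'(0)\leq g'(0)$. By~\eqref{eq:cos}, these two numbers have the form $\pm\sn a\cosh\theta$, where $\pm\theta$ is the signed comparison angle at $x$ of $\Delta$ and of $\Delta_1$, respectively. The same argument applies at $z$. This proves the last assertion, and with it the thinness inequalities at $x$ and $z$.

\emph{The angle at $y$, if $z\ll y$.} Place the comparison triangles of $\Delta_1$ and $\Delta_2$ on opposite sides of $\bar w\bar y$. Then $\bar\tau(\bar x,\bar z)\geq m+n$, so $\omega_1+\omega_2\leq\omega$ by~\eqref{eq:cos}. Lemma~\ref{lem:angles} gives $\ma_y(x,z)\leq\omega_1+\omega_2\leq\omega$.

\emph{The angle at $y$, if $y\ll z$.} Take the comparison triangle $\bar x,\bar y,\bar z$ of $\Delta$. Attach that of $\Delta_1$ along $\bar x\bar y$, on the side for which the angle at $\bar y$ between $\bar w$ and $\bar z$ is $\omega_1+\omega$. The reverse triangle inequality gives $\bar\tau(\bar w,\bar z)\leq n$, so $\omega_1+\omega\leq\omega_2$ by~\eqref{eq:cos}. By Lemma~\ref{lem:angles},
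\[
\ma_y(x,z)\geq\ma_y(w,z)-\ma_y(w,x)\geq\omega_2-\omega_1\geq\omega.\qedhere
\]
\end{proof}

\section{The timelike Rauch comparison theorem}\label{sec:rauch}

\subsection{Separation of nearby geodesics}

\begin{Definition}[Narrow sets]\label{def:narrow}
An open set $\U\subseteq\G$ is \emph{narrow} if there is $\delta\in(0,1)$ such that:
\begin{enumerate}
\item for each interval $J\subseteq[0,1]$ of length at most $3\delta$, one small set contains all points $\alpha[u]$ with $\alpha\in\U$ and $u\in J$;
\item $\alpha[u]\ll\beta[v]$ whenever $\alpha,\beta\in\U$ and $v\geq u+\delta$.
\end{enumerate}
\end{Definition}

Every $\gamma\in\G$ has a narrow neighborhood. Indeed, choose $\delta$ such that $\gamma[\,\cdot\,]$ maps each of the finitely many non-empty intervals $[i\delta,(i+4)\delta]\cap[0,1]$, $i\in\mathbb Z$, into a small set. By Lemma~\ref{lem:top}, these inclusions persist near $\gamma$, which gives (i). Property (ii) holds near $\gamma$ because $\{(\gamma[u],\gamma[v]):v\geq u+\delta\}$ is a compact subset of the open set $\ll$.

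Let $\U$ be narrow, and let $\alpha,\beta\in\U$ start at the same point $p$. Call $(u,v)\in(0,1]^2$ \emph{admissible} if $|u-v|\leq2\delta$ and $\alpha[u],\beta[v]$ are timelike related, in either order. The initial arcs of $\alpha,\beta$ and the maximizer between these two points then form a geodesic triangle $\Delta(u,v)$.

\begin{Proposition}\label{prop:ladder}
The triangle $\Delta(u,v)$ is thin for every admissible pair $(u,v)$.
\end{Proposition}

\begin{proof}
We use induction on the least integer $k$ such that the earlier of the two points has parameter at most $k\delta$. By symmetry, assume $\alpha[u]\ll\beta[v]$. If $u\leq\delta$, then $v\leq3\delta$ and the triangle lies in a small set.

If $u>\delta$, put $w=\beta[u-\delta]$. Then $w\ll\alpha[u]\ll\beta[v]$, so $u-\delta<v$ by chronology. The maximizer from $w$ to $\alpha[u]$ divides $\Delta(u,v)$ into $\Delta(u,u-\delta)$ and a triangle whose parameters lie in $[u-\delta,u+2\delta]$. The former is thin by induction, and the latter lies in a small set. Lemma~\ref{lem:glue} applies.
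\end{proof}

\begin{Theorem}[Timelike Rauch comparison theorem]\label{thm:rauch}
Let $\gamma$ be a geodesic with $L(\gamma)<D_K$, and let $\U$ be a narrow neighborhood of $\gamma$. Let $\alpha,\beta\in\U$ have the same initial point. On the interval of all $s\in(0,L(\alpha)]$ with $\alpha(s)\ll\beta(L(\beta))$, define
\[
A(s)=\inf\{t:\alpha(s)\ll\beta(t)\},\qquad\Theta(s)=\log\frac{T(A(s))}{T(s)} .
\]
Then $\Theta$ is non-decreasing and $\lim_{s\to0}\Theta(s)=\ma(\alpha,\beta)$. In particular,
\[
T(A(s))\geq e^{\ma(\alpha,\beta)}\,T(s).
\]
\end{Theorem}

\begin{proof}
Write $s=uL(\alpha)$ and $A(s)=a(u)L(\beta)$. The function $a$ is non-decreasing, and $a(u)<1$ since $\ll$ is open. Moreover, $a(u)>0$, because $\beta[v]\ll\alpha[u]$ for small $v$. Definition~\ref{def:narrow}(ii) and chronology give $|a(u)-u|\leq\delta$.

Let $\theta(u,v)$ be the comparison angle of $\Delta(u,v)$ at the initial point. By openness of $\ll$, we have $\tau(\alpha[u],\beta[a(u)])=0$. Both points lie in one small set, so $\tau(\alpha[u],\beta[v])\to0$ as $v\downarrow a(u)$. Proposition~\ref{prop:ladder} gives $A(s)\geq s$, and~\eqref{eq:cosT} then shows that
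\begin{equation}\label{eq:Theta}
\Theta(s)=\lim_{v\downarrow a(u)}\theta(u,v).
\end{equation}

Let $u_1<u_2\leq u_1+\delta/2$ lie in the domain of $a$. Put $v_i=a(u_i)+\eta$ with $\eta>0$ small. Then $u_1-\delta<v_1\leq v_2\leq u_1+2\delta$, and the pairs $(u_1,v_1)$, $(u_1,v_2)$ and $(u_2,v_2)$ are admissible. If $v_1<v_2$, the maximizer from $\alpha[u_1]$ to $\beta[v_1]$ divides $\Delta(u_1,v_2)$ into $\Delta(u_1,v_1)$ and a triangle in a small set. Likewise, the maximizer from $\alpha[u_1]$ to $\beta[v_2]$ divides $\Delta(u_2,v_2)$ into $\Delta(u_1,v_2)$ and a triangle in a small set. All these triangles are thin, and signed angles at the initial point carry the sign $-$. The last assertion of Lemma~\ref{lem:glue} thus gives
\[
\theta(u_1,v_1)\leq\theta(u_1,v_2)\leq\theta(u_2,v_2).
\]
Letting $\eta\to0$ and using~\eqref{eq:Theta}, we see that $\Theta$ is non-decreasing.

Finally, $A(s)\to0$ as $s\to0$, again by openness of $\ll$. So~\eqref{eq:Theta} and the definition of the angle identify the limit of $\Theta$.
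\end{proof}

\begin{Remark}[Model spaces and smooth spacetimes]
By~\eqref{eq:model}, $\Theta$ is constant in $\lm K$, so the estimate is sharp. In a smooth spacetime, let $\beta_\varepsilon$ be a variation of $\alpha$ through unit speed geodesics from $\alpha(0)$, with Jacobi field $J$. As $\varepsilon\downarrow0$, one has $A(s)=s+\varepsilon|J(s)|+o(\varepsilon)$, and hence $\Theta(s)=\varepsilon|J(s)|/\sn s+o(\varepsilon)$ by~\eqref{eq:logT}. Thus Theorem~\ref{thm:rauch} recovers the classical growth estimate.
\end{Remark}

For $\sigma\in\G$ and $\lambda\in(0,1)$, let $r\in(0,L(\sigma))$ solve $T(r)=\lambda T(L(\sigma))$, and put
\[
h_\lambda(\sigma)=\sigma(r),\qquad h_\lambda^*(\sigma)=\sigma(L(\sigma)-r).
\]
Both points depend continuously on $\sigma$, by Lemma~\ref{lem:top}.

\begin{Corollary}[Uniqueness and order preservation]\label{cor:order}
Let $\U$ be narrow and $\alpha,\beta\in\U$.
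\begin{enumerate}
\item If $\ev(\alpha)=\ev(\beta)$, then $\alpha=\beta$.
\item If $\alpha[0]=\beta[0]$ and $\alpha[1]\ll\beta[1]$, then $L(\beta)\geq L(\alpha)+\tau(\alpha[1],\beta[1])$ and $h_\lambda(\alpha)\ll h_\lambda(\beta)$.
\item If $\alpha[0]\ll\beta[0]$ and $\alpha[1]=\beta[1]$, then $h^*_\lambda(\alpha)\ll h^*_\lambda(\beta)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) For each $0<s<L(\alpha)$ we have $s\leq A(s)<L(\beta)$. By symmetry the two lengths agree, and so $\Theta(s)\to0$ as $s\to L(\alpha)$. Being non-negative and non-decreasing, $\Theta$ vanishes, that is, $A(s)=s$. Exchanging $\alpha$ and $\beta$, we obtain $\beta(s-\eta)\ll\alpha(s)\ll\beta(s+\eta)$ for all small $\eta>0$. Strong causality gives $\alpha(s)=\beta(s)$.

(ii) The first claim holds because $\Delta(1,1)$ is thin. Write $h_\lambda(\alpha)=\alpha(s)$ and $h_\lambda(\beta)=\beta(t)$. By Theorem~\ref{thm:rauch},
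\[
T(A(s))\leq\lambda\,T(A(L(\alpha)))<\lambda\,T(L(\beta))=T(t).
\]
Hence $A(s)<t$, and $\alpha(s)\ll\beta(t)$.

(iii) This is the time reversal of (ii).
\end{proof}

Part (i) recovers the weak Rauch theorem~\cite[Thm.\ 4.1]{GKOSS}.

\subsection{Nonexistence of ultimate conjugate points}

We use a local, chronological variant of the forward completeness of Beran et al.~\cite{Octet}.

\begin{Definition}[Local forward completeness]\label{def:complete}
We call $X$ \emph{locally forward complete} if each point has a neighborhood $V$ with the following property: whenever $y_k,y^+\in V$ satisfy $y_k\ll y_{k+1}\ll y^+$ for all $k$, the sequence $(y_k)$ converges in $X$.
\end{Definition}

By strong causality, an increasing sequence converges as soon as a subsequence does. Hence $X$ is locally forward complete if it is locally compact, or if its diamonds $I(x,y)$ are relatively compact. The Lorentzian product of $\R$ with an infinite-dimensional Hilbert space is locally forward complete, but has neither of these properties.

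\begin{Theorem}[No conjugate points before $D_K$]\label{thm:existence}
Let $X$ be locally forward complete. Then $\ev\colon\G\to X\times X$ is a local homeomorphism.

In particular, every geodesic $\gamma$ with $L(\gamma)<D_K$ admits a continuous timelike family, whose germ is unique among the timelike families about $\gamma$ that are continuous at $\ev(\gamma)$. A geodesic with ultimate conjugate endpoints has length at least $D_K$.
\end{Theorem}

\begin{proof}
The map $\ev$ is continuous, and it is locally injective on $\G$ by Corollary~\ref{cor:order}(i). All assertions follow once we show that it is open on $\G$.

Let $\G_n$ be the set of geodesics in $\G$ that can be divided into $n$ arcs, each lying in a small set. These sets are open and increasing in $n$, and their union is $\G$. By Lemma~\ref{lem:small}, $\ev$ is open on $\G_1$. Assume that it is open on $\G_n$, and hence a local homeomorphism there. Let $\gamma\in\G_{n+1}$ have length $\ell$ and endpoints $p_0,q_0$. We must join all $p,q$ near $p_0,q_0$ by a geodesic in a prescribed neighborhood of $\gamma$.

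\emph{Step 1: A fixed point problem.} Let $t$ be the last division parameter of $\gamma$. Choose $s\in(0,t)$ such that $\gamma([s,\ell])$ still lies in a small set $U$. Both $\gamma|_{[0,t]}$ and $\gamma|_{[s,\ell]}$ belong to $\G_n$. Let $F_1$ and $F_2$ be the continuous local inverses of $\ev$ with values in narrow neighborhoods of these two geodesics. Put
\[
\lambda=\frac{T(s)}{T(t)},\qquad\mu=\frac{T(\ell-t)}{T(\ell-s)},
\]
and define
\[
x(p,y)=h_\lambda\bigl(F_1(p,y)\bigr),\qquad\Phi_{p,q}(y)=h_\mu^*\bigl(F_2(x(p,y),q)\bigr).
\]
Then $x(p_0,\gamma(t))=\gamma(s)$ and $\Phi_{p_0,q_0}(\gamma(t))=\gamma(t)$. These maps are defined and continuous for $(p,y,q)$ in an open neighborhood $P\times W\times Q$ of $(p_0,\gamma(t),q_0)$. We take it so small that $y$ and $x(p,y)$ lie in $U$.

Suppose that $\Phi_{p,q}(y)=y$, and write $x=x(p,y)$. The final arc of $F_1(p,y)$ and the initial arc of $F_2(x,q)$ then both run from $x$ to $y$. They coincide by Lemma~\ref{lem:small}(ii), so the two geodesics together form a geodesic from $p$ to $q$. If $P,W,Q$ are sufficiently small, its parts before and after $y$ are as close as we wish to $\gamma|_{[0,t]}$ and $\gamma|_{[t,\ell]}$. By Lemma~\ref{lem:top}, it then lies in the prescribed neighborhood of $\gamma$. It remains to find a fixed point in $W$ for all $(p,q)$ near $(p_0,q_0)$.

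\emph{Step 2: Monotonicity.} Corollary~\ref{cor:order}(ii) and (iii), applied in turn, show that for $y,y'\in W$,
\begin{equation}\label{eq:mono}
y\ll y'\quad\Longrightarrow\quad\Phi_{p,q}(y)\ll\Phi_{p,q}(y').
\end{equation}

\emph{Step 3: Barriers.} For $t'$ near $t$ and $s'$ near $s$, local injectivity gives $F_1(p_0,\gamma(t'))=\gamma|_{[0,t']}$ and $F_2(\gamma(s'),q_0)=\gamma|_{[s',\ell]}$. Hence $\Phi_{p_0,q_0}(\gamma(t'))=\gamma(\varphi(t'))$, where $\varphi$ is determined by
\[
T(s')=\lambda T(t'),\qquad T(\ell-\varphi(t'))=\mu T(\ell-s').
\]
We have $\varphi(t)=t$. By~\eqref{eq:logT} and the addition formulas,
\[
\varphi'(t)=\frac{\sn s\,\sn(\ell-t)}{\sn t\,\sn(\ell-s)}=1-\frac{\sn\ell\,\sn(t-s)}{\sn t\,\sn(\ell-s)}<1,
\]
because $\ell<D_K$.

Choose a causally convex neighborhood $V$ of $\gamma(t)$ as in Definition~\ref{def:complete}, with $\overline V\subseteq W$. For small $\varepsilon>0$, the points $y^\pm=\gamma(t\pm\varepsilon)$ lie in $V$, and $\varphi(t-\varepsilon)>t-\varepsilon$ and $\varphi(t+\varepsilon)<t+\varepsilon$. Thus
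\begin{equation}\label{eq:barrier}
y^-\ll\Phi_{p,q}(y^-),\qquad\Phi_{p,q}(y^+)\ll y^+
\end{equation}
holds for $(p,q)=(p_0,q_0)$. Since $\ll$ is open, it holds for all nearby $(p,q)$.

\emph{Step 4: Iteration.} For such $(p,q)$, put $y_0=y^-$ and $y_{k+1}=\Phi_{p,q}(y_k)$. By~\eqref{eq:mono}, \eqref{eq:barrier} and induction, $y_k\ll y_{k+1}\ll y^+$. In particular, the iteration stays in $V$ by causal convexity. Therefore $y_k$ converges to some $y\in\overline V\subseteq W$, and $\Phi_{p,q}(y)=y$ by continuity.
\end{proof}

\begin{Example}[Completeness cannot be omitted]\label{ex:incomplete}
Let $B\subseteq\R^2$ be an open disc with $0\in\partial B$. In three-dimensional Minkowski space $\R\times\R^2$, consider
\[
X=\bigl(\R\times(B\cup\{0\})\bigr)\cup\bigl(\mathbb Z\times\overline B\bigr)
\]
with the restricted Euclidean metric, causal relations and time separation. Its maximizers and geodesics are straight segments, so $X$ is regular. It is chronological, and it is strongly causal because $\R\times B$ is dense in $X$. By strict convexity of $B$, each slab $X\cap\{|t-t_0|<1/2\}$ is convex, and hence a comparison neighborhood for $K=0$. Thus $X$ satisfies all hypotheses of~\cite[Thm.\ 4.1]{GKOSS}.

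However, no geodesic joins $(0,w)$ to $(1,w)$ if $w\in\partial B\setminus\{0\}$. Letting $w\to0$, we see that the geodesic $t\mapsto(t,0)$, $t\in[0,1]$, has unreachable conjugate endpoints, although $D_0=\infty$.
\end{Example}

\section{Applications}\label{sec:appl}

We now pass from nearby geodesics to entire timelike homotopy classes. As in the metric and Lorentzian Cartan--Hadamard theorems~\cite{AB,EG}, we do so by continuing geodesics along curves. For $K<0$, we must also prevent their lengths from reaching $D_K$. This is possible because the lengths increase along timelike curves, so that they are controlled by their final value.

\subsection{Geodesics in timelike homotopy classes}

In this subsection, all diamonds $I(x,y)$ are assumed to be relatively compact. This holds in globally hyperbolic spaces, and it makes Theorem~\ref{thm:existence} applicable. A \emph{timelike curve} may be any continuous map $c\colon[0,1]\to X$ with $c(s)\ll c(t)$ for $s<t$. Two such curves are \emph{timelike homotopic} if they are homotopic through timelike curves with fixed endpoints.

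A \emph{lift} of $c$ over $(0,b)$ or $(0,b]$ is a continuous map $t\mapsto\gamma_t\in\G$ on that interval with $\ev(\gamma_t)=(c(0),c(t))$. By Lemma~\ref{lem:small}, there is a unique lift for small $b$. Since $\ev$ is locally injective, two continuous families over the same interval and with the same endpoints coincide if they agree at one parameter. Hence $c$ has a unique maximal lift.

\begin{Lemma}[Lifts]\label{lem:lift}
Let $c$ be a timelike curve starting at $p$, with maximal lift $(\gamma_t)$.
\begin{enumerate}
\item The function $t\mapsto L(\gamma_t)$ is increasing. If $\gamma_1$ is defined, then $L(c)\leq L(\gamma_1)$. If in addition $L(c)=L(\gamma_1)$, or $c$ is a geodesic, then $c$ is a reparametrization of $\gamma_1$.
\item If $\sup_tL(\gamma_t)<D_K$, then the lift is defined on $(0,1]$.
\item Suppose that $\gamma_b$ is defined, and that timelike curves $c_n$ starting at $p$ converge uniformly to $c$. For large $n$, the curve $c_n$ has a lift $(\gamma^n_t)$ over $(0,b]$, and $\gamma_b^n\to\gamma_b$.
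\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Put $\ell(t)=L(\gamma_t)$ and $\ell(0)=0$. This function is continuous. Each parameter in its domain has a neighborhood in which, for $s<t$,
\begin{equation}\label{eq:length}
\ell(t)-\ell(s)\geq\tau(c(s),c(t))\geq L(c|_{[s,t]}).
\end{equation}
Near $0$ this is the reverse triangle inequality, and elsewhere it follows from Corollary~\ref{cor:order}(ii). So $\ell$ is strictly increasing. If $\gamma_1$ is defined, summation gives $L(c)\leq\ell(1)$.

If $L(c)=\ell(1)$, then equality holds throughout~\eqref{eq:length}, so $c\circ\ell^{-1}$ is a geodesic. If $c$ is a geodesic, then $L(c)\leq\ell(1)<D_K$ shows that $t\mapsto c|_{[0,t]}$ is a lift. Hence $c=\gamma_1$ in $\TGeo(X)$.

(ii) By Theorem~\ref{thm:existence}, the domain of the maximal lift is open in $(0,1]$. Suppose that it is $(0,b)$ with $b\leq1$. All $\gamma_t$ lie in the closure of $I(p,c(1))$. By (i) and Lemma~\ref{lem:limit}, there are $t_n\uparrow b$ with $\gamma_{t_n}\to\sigma$, and $\sigma\in\G$ by the length bound. Let $F$ be the local inverse of $\ev$ at $\sigma$. The family $t\mapsto F(p,c(t))$ is defined near $b$ and agrees with the lift at $t_n$ for large $n$. It therefore extends the lift to $b$, a contradiction.

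(iii) Choose $0<t_0<\dots<t_k=b$ such that $c([0,t_0])$ lies in a small set, and such that $\gamma_t=F_j(p,c(t))$ on $[t_{j-1},t_j]$ for a local inverse $F_j$ of $\ev$. For large $n$, put $\gamma_t^n=[p,c_n(t)]$ on $(0,t_0]$ and $\gamma^n_t=F_j(p,c_n(t))$ on $[t_{j-1},t_j]$. At each junction $t_j$, the two candidates have the same endpoints and converge to $\gamma_{t_j}$. By local injectivity they agree for large $n$.
\end{proof}

\begin{Theorem}[Uniqueness and maximality in a homotopy class]\label{thm:homotopy}
Suppose that all diamonds $I(x,y)$ in $X$ are relatively compact.
\begin{enumerate}
\item Let $\gamma$ be a geodesic with $L(\gamma)<D_K$. Up to reparametrization, it is the only geodesic in its timelike homotopy class, and every other curve in the class is strictly shorter.
\item If $\tau(p,q)<D_K$, then each timelike homotopy class of curves from $p$ to $q$ contains exactly one geodesic.
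\end{enumerate}
\end{Theorem}

Note that (i) requires no bound on the time separation of the endpoints.

\begin{proof}
(i) Let $(c_u)_{u\in[0,1]}$ be a timelike homotopy starting at $\gamma$, and let $(\gamma_t^u)$ be the maximal lift of $c_u$. Let $S$ be the set of $u$ for which $\gamma_1^u$ is defined and equals $\gamma$. Then $0\in S$, and $S$ is open by Lemma~\ref{lem:lift}(iii) and local injectivity of $\ev$.

Let $u_n\in S$ converge to $u$. Whenever $\gamma_b^u$ is defined, parts (iii) and (i) of the lemma give
\[
L(\gamma_b^u)=\lim_{n\to\infty}L(\gamma_b^{u_n})\leq L(\gamma)<D_K .
\]
By part (ii), $\gamma_1^u$ is defined, and by part (iii) it equals $\lim_n\gamma_1^{u_n}=\gamma$. So $S$ is closed, and $S=[0,1]$. Both claims now follow from Lemma~\ref{lem:lift}(i), applied to $c_1$.

(ii) Let $c$ be a timelike curve from $p$ to $q$. Its maximal lift satisfies $L(\gamma_t)\leq\tau(p,c(t))\leq\tau(p,q)$, so it is defined on $(0,1]$. Follow $\gamma_t$ with constant speed on $[0,t]$, and then $c|_{[t,1]}$. This defines a timelike homotopy from $c$ to $\gamma_1$, which is continuous at $t=0$ by strong causality. Uniqueness follows from (i).
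\end{proof}

\subsection{A Cartan--Hadamard theorem for arbitrary upper bounds}

A space is \emph{future one-connected} if any two timelike curves with the same endpoints are timelike homotopic. We need this property only for geodesics, so it is immaterial whether the curves are required to be Lipschitz.

We use the patchwork theorem of Beran--Napper--Rott~\cite[Thm.\ 4.5]{BNR} in the following form. Let $X$ satisfy the standing assumption, and let each point lie in the closures of its chronological future and past. Suppose that Definition~\ref{def:cba}(i) and (ii) hold for $U=X$. Suppose also that the maximizers $\gamma_{xy}$ between points with $0<\tau(x,y)<D_K$ are unique, and that $(x,y,u)\mapsto\gamma_{xy}[u]$ is continuous on this domain. Then the curvature bound is global.

\begin{Theorem}[Globalization]\label{thm:CH}
Let $X$ be a future one-connected, globally hyperbolic and regular Lorentzian length space with timelike curvature bounded above by $K\in\R$. Then any two points with $0<\tau(x,y)<D_K$ are joined by exactly one geodesic. This geodesic is maximizing and depends continuously on $(x,y)$. Moreover, the curvature bound is global.
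\end{Theorem}

\begin{proof}
A globally hyperbolic Lorentzian length space is strongly causal, its time separation is finite and continuous, and distinct causally related points are joined by maximizers~\cite[Thms.\ 3.26, 3.28 and 3.30]{KS}. Hence the standing assumption holds, as do Definition~\ref{def:cba}(i) and (ii) for $U=X$. By localizability and causal path-connectedness, each point lies in the closures of its chronological future and past.

If $0<\tau(x,y)<D_K$, a maximizer from $x$ to $y$ belongs to $\G$. By Theorem~\ref{thm:homotopy} and future one-connectedness, it is the only geodesic from $x$ to $y$. Thus the local homeomorphism $\ev$ is bijective over $\tau^{-1}((0,D_K))$, and its inverse is continuous. In view of Lemma~\ref{lem:top}, the patchwork theorem applies.
\end{proof}

\begin{Example}[The length bound is sharp]
Let $\chi\colon\R\to[0,1]$ be smooth and compactly supported, with $\chi=1$ on $[-1,1]$. Let $N$ solve $N''=\chi N$ with $N(0)=1$ and $N'(0)=0$, and consider $\R^2$ with the metric $-N(r)^2dt^2+dr^2$. Since $N$ grows linearly, this spacetime is conformal to the entire Minkowski plane. It is therefore globally hyperbolic and future one-connected. Its sectional curvature is $-\chi\geq-1$, which corresponds to a synthetic upper bound $K=-1$, cf.~\cite{BKOR}.

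The strip $|r|<1$ is isometric to a strip in $\lm{-1}$. All geodesics leaving $(0,0)$ at a small angle to $\partial_t$ therefore meet at $(\pi,0)$ after proper time $\pi=D_{-1}$. So neither Theorem~\ref{thm:existence} nor Theorem~\ref{thm:homotopy} extends to geodesics of length $D_K$.
\end{Example}

\section{Outlook}\label{sec:outlook}

The existence theorem requires only order completeness, whereas the global results use compactness through Lemma~\ref{lem:limit}. We do not know whether Theorem~\ref{thm:homotopy} remains true if one merely assumes that all bounded monotone sequences converge. Along a lift, the points $h_\lambda(\gamma_t)$ increase with $t$, so they would still have limits. The difficulty is to show that these limits depend continuously on $\lambda$.

It would also be interesting to describe the case of equality in Theorem~\ref{thm:rauch}, and to find the reverse monotonicity along non-maximizing geodesics under a lower curvature bound.

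\end{document}
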